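\documentclass[10pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Eigenstate thermalization for a kicked Potts chain]{Eigenstate thermalization and spectral windows for a kicked Potts chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the strong eigenstate thermalization hypothesis for a translation-invariant, nearest-neighbor Floquet spin chain, the kicked three-state Potts chain at a Clifford point. For almost all lengths $L$ not divisible by $3$, every eigenstate is locally close to the infinite temperature state. The same holds for every state in a spectral window of width $L^{-1-o(1)}$, and every initial state thermalizes on the time scale $L^{1+o(1)}$. Both scales are optimal up to the factor $L^{o(1)}$. When $3$ divides $L$, we show that non-thermal eigenstates always exist.
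\end{abstract}

\maketitle

\section{Introduction}

The usual explanation for why an isolated quantum system reaches thermal equilibrium is the eigenstate thermalization hypothesis (ETH) of Deutsch and Srednicki \cite{Deutsch,Srednicki}; see also \cite{RDO}. It predicts that local measurements cannot distinguish an eigenstate of a chaotic many-body system from a thermal state. For a periodically driven (Floquet) system, the relevant thermal state is the one at infinite temperature \cite{DR,LDM}. One speaks of \emph{weak} ETH if the prediction holds for most eigenstates, and of \emph{strong} ETH if it holds for all of them \cite{BKL,KIH}. These are the many-body counterparts of quantum ergodicity and quantum unique ergodicity.

Weak ETH is known for translation-invariant chains in considerable generality \cite{BKL,KLW,Mori}. However, it also holds for integrable chains, so it does not imply that a given initial state thermalizes. Strong ETH has numerical support \cite{KIH}, and it has been proved for Wigner matrices \cite{CES}, which have no locality. There are non-integrable local systems for which it fails \cite{SM}. A basic open problem has been to prove it for a spin chain with fixed, translation-invariant, local interactions.

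The closest result we know of is due to Ippoliti and Long \cite{IL}. They built Floquet circuits from linear feedback shift registers of maximal period, and proved ETH for them with exponentially small errors, apart from a few exceptional eigenstates. Those circuits are chosen separately for each system size, and they are not translation-invariant circuits of bounded depth. For translation-invariant Clifford dynamics on the infinite chain, convergence to infinite temperature is known for certain classes of initial states \cite{GUWZ,KaRa}. This does not control the eigenstates of a finite chain.

The model we consider is the following. For $L\ge3$, let $\mathcal H_L=(\C^3)^{\otimes L}$, with sites indexed by $j\in\Z/L\Z$. Let $\omega=e^{2\pi i/3}$, and let $X_j,Z_j$ act on site $j$ by $X|z\rangle=|z+1\rangle$ and $Z|z\rangle=\omega^z|z\rangle$, for $z\in\F_3$. One period of the evolution is
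\begin{align}\label{eqn:U}
U_L=\exp\bigg(\frac{2\pi i}{9}\sum_{j}\big(X_j+X_j^\dagger\big)\bigg)\exp\bigg(-\frac{2\pi i}{9}\sum_j\big(Z_jZ_{j+1}^\dagger+Z_j^\dagger Z_{j+1}\big)\bigg).
\end{align}
This alternates a Potts interaction with a transverse kick. Chains of this type were studied in \cite{LGFK,CL}. At these couplings $U_L$ is a Clifford unitary, that is, a quantization of a linear symplectic map over $\F_3$.

The chain is therefore a many-body relative of the quantum cat map. For cat maps, all eigenstates equidistribute for almost all Hilbert space dimensions \cite{KR,Bourgain,KORS}, though not for all dimensions \cite{FND}. Those equidistribution proofs rely on exponential sums over orbits whose length is at least a power of the modulus. Here that would mean orbits of length exponential in $L$, and we do not know how to prove such a bound.

\vspace{2.5mm}
In this article, we prove strong ETH for \eqref{eqn:U}, for almost all $L$ not divisible by $3$. To our knowledge this is the first proof for a translation-invariant local circuit of bounded depth. The windowed form of our result is modeled on that of Shou \cite{Shou} for quantized baker's maps. There, a shrinking spectral window is bounded by trigonometric polynomials whose frequencies are times at which the propagator can be computed. For the Balazs--Voros map this gives equidistribution of most eigenstates in windows just wider than the inverse Ehrenfest time. For the Walsh map, which is itself a Clifford unitary, the computation continues past the Ehrenfest time.

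For \eqref{eqn:U}, the Ehrenfest time is of order $\log\dim\mathcal H_L\asymp L$. We go slightly past it, and majorize the window by a polynomial whose frequencies are times at which a local operator \emph{fails to commute} with its own evolution. Commutation relations constrain every state, so the resulting bound has no exceptional eigenstates. It also needs no information about the period of $U_L$.

\subsection{Outline}
The results are stated in Section~\ref{sec:main}. Section~\ref{sec:setup} sets up the algebraic description of the chain and reduces the positive results to two intermediate statements. These and the sharpness theorem are proved as follows.
\begin{itemize}
\item Section~\ref{sec:window}: Proposition~\ref{prop:window}, which passes from commutation relations to spectral windows.
\item Sections~\ref{sec:evolution}--\ref{sec:neutral}: Theorem~\ref{thm:test}, which constructs the required trigonometric polynomials.
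\item Section~\ref{sec:scars}: Theorem~\ref{thm:sharp} on non-thermal states.
\end{itemize}

\section{Main results}\label{sec:main}

We have a windowed form of ETH (Theorem~\ref{thm:eth}), which contains strong ETH (Corollary~\ref{cor:eth}), and a thermalization theorem for arbitrary initial states (Theorem~\ref{thm:time}). Theorem~\ref{thm:sharp} shows in what sense these are sharp. Throughout, set
\begin{align}\label{eqn:scales}
\varepsilon_L=\exp\big(-(\log L)^{1/10}\big),\qquad T_L=\big\lceil L\exp\big(\sqrt{\log L}\,\big)\big\rceil=L^{1+o(1)}.
\end{align}
An operator $O$ on $\mathcal H_L$ is called \emph{local} if it acts on at most $(\log L)^{1/10}$ consecutive sites, located anywhere on the ring. Its infinite temperature value is $\langle O\rangle=3^{-L}\tr O$.

\subsection{Windowed eigenstate thermalization}
For an arc $I\subset\R/(2\pi\Z)$, let $P_I$ be the projection onto the span of the eigenstates of $U_L$ with eigenangle in $I$.

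\begin{thm}[windowed ETH]\label{thm:eth}
There is a set $\mathcal G$ of positive integers not divisible by $3$, with
\begin{align}\label{eqn:density}
\#\{L\le L_0:\ 3\nmid L,\ L\notin\mathcal G\}=\mathcal O\Big(L_0\exp\big(-(\log L_0)^{2/5}\big)\Big),
\end{align}
such that the following holds. For every $L\in\mathcal G$, every local operator $O$, and all arcs $I,J$ of length at most $1/T_L$,
\begin{align}\label{eqn:eth}
\big\|P_I\,\big(O-\langle O\rangle\big)\,P_J\big\|\le\varepsilon_L\|O\|.
\end{align}
\end{thm}

Since \eqref{eqn:eth} is a bound in operator norm, it applies to every choice of eigenstates, including within degenerate eigenspaces. Using also the duality between the operator and trace norms, we obtain the following.

\begin{cor}[strong ETH]\label{cor:eth}
Let $L\in\mathcal G$. For all normalized eigenstates $\varphi,\varphi'$ of $U_L$ and every local operator $O$,
\begin{align*}
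\big|\langle\varphi|O|\varphi'\rangle-\langle O\rangle\langle\varphi|\varphi'\rangle\big|\le\varepsilon_L\|O\|.
\end{align*}
In particular, the reduced density matrix of any eigenstate on any block of at most $(\log L)^{1/10}$ consecutive sites is within $\varepsilon_L$ of the maximally mixed state in trace norm.
\end{cor}

\subsection{Thermalization of all initial states}

\begin{thm}[thermalization]\label{thm:time}
For $L\in\mathcal G$, every density matrix $\rho$ on $\mathcal H_L$, every local operator $O$, and every integer $T\ge T_L$,
\begin{align}\label{eqn:time}
\frac1T\sum_{t=0}^{T-1}\big|\tr\big(\rho\,U_L^{-t}OU_L^t\big)-\langle O\rangle\big|^2\le\varepsilon_L^2\|O\|^2.
\end{align}
\end{thm}

No clustering or translation invariance is assumed of $\rho$. The square is inside the time average, so the expectation of $O$ is nearly thermal at most individual times.

\subsection{Non-thermal states}
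The restriction $3\nmid L$ is necessary, and $T_L$ cannot be replaced by a time $o(L)$.

\begin{thm}[sharpness]\label{thm:sharp}
Let $W=Z_0Z_1Z_2$, so that $\langle W\rangle=0$.
\begin{enumerate}[(i)]
\item If $3\mid L$, then $U_L$ has a normalized eigenstate $\varphi$ with $\Re\langle\varphi|W|\varphi\rangle\ge1/3$.
\item For every $L\ge3$, there is a density matrix $\rho$ with $\tr(\rho\,U_L^{-t}WU_L^t)=1$ for all multiples $t$ of $3$ in $[0,L-2]$. There are also arcs $I,J$ of length $2\pi/L$ with $\|P_IWP_J\|\ge c$, for an absolute constant $c>0$.
\end{enumerate}
\end{thm}

\begin{rmk}
\begin{enumerate}[(i)]
\item The ansatz used in the physics literature also predicts errors that are exponentially small in $L$. We prove only the rate $\varepsilon_L$, whose exponent we have not optimized.
\item We do not determine which lengths prime to $3$ are exceptional. The proof uses the Clifford structure and the specific couplings, and it makes no claim about generic chains or time-independent Hamiltonians.
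\end{enumerate}
\end{rmk}

\section{Background and proof outline}\label{sec:setup}

We write $U=U_L$ and $e(\theta)=e^{2\pi i\theta}$. For real $\theta$, $\|\theta\|$ is the distance to the nearest integer. All implied constants are absolute.

\subsection{Weyl operators and Laurent polynomials}
We use the standard description of translation-invariant Clifford dynamics by Laurent polynomials \cite{SVW,GUWZ}. For $v=(a,b)\in\F_3^L\times\F_3^L$, define
\[
W(v)=\prod_j\omega^{-a_jb_j}X_j^{a_j}Z_j^{b_j},\qquad [v,v']=\sum_j(b_ja'_j-a_jb'_j)\in\F_3.
\]
These unitaries form an orthonormal basis for the inner product $3^{-L}\tr(O^\dagger O')$, and
\begin{align}\label{eqn:ccr}
W(v)W(v')=\omega^{-[v,v']}W(v+v')=\omega^{[v,v']}W(v')W(v).
\end{align}
Represent $a$ and $b$ by elements $\sum a_ju^j$ and $\sum b_ju^j$ of $\F_3[u^{\pm1}]$, taken modulo $u^L-1$. For $f\in\F_3[u^{\pm1}]$, let $[u^x]f$ be the coefficient of $u^x$, and let $\bar f(u)=f(u^{-1})$. We call $f$ \emph{symmetric} if $\bar f=f$. Then
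\[
[v,v']=\sum_{m\in\Z}[u^{mL}](\bar ba'-\bar ab').
\]
We will use the symmetric polynomials
\begin{align}\label{eqn:Delta}
w=u+u^{-1},\qquad \tau=1-w,\qquad \Delta=\tau^2-4=w(1+w)=(1+u^{-2})(1-u)^2.
\end{align}

Up to a constant phase, the kick on one site equals $\omega^{-p^2}$ on the eigenspace $X=\omega^p$. Likewise the interaction multiplies $|z_0\cdots z_{L-1}\rangle$ by $\omega^{\sum_j(z_j-z_{j+1})^2}$. In the Heisenberg picture, and up to phases, the kick therefore sends $Z_j$ to $X_jZ_j$, and the interaction sends $X_j$ to $X_j(Z_{j-1}Z_jZ_{j+1})^{-1}$. This gives the exact Egorov relation
\begin{align}\label{eqn:egorov}
U^{-1}W(v)U=W(Av),\qquad A=\begin{pmatrix}1&1\\-1-w&-w\end{pmatrix},\qquad \det A=1,\quad \tr A=\tau.
\end{align}
To see that no phase $\zeta$ appears in \eqref{eqn:egorov}, note that $U$ commutes with the map $z_j\mapsto-z_j$ on all sites, which conjugates $W(v)$ to $W(v)^{-1}$. This forces $\zeta^2=1$, while $W(v)^3=1$ forces $\zeta^3=1$.

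For a fixed $v$, write $W_t=U^{-t}W(v)U^t$ and $\sigma_t=[v,A^tv]$. Then
\begin{align}\label{eqn:comm}
W_tW_{t'}=\omega^{\sigma_{t'-t}}W_{t'}W_t,\qquad \sigma_{-t}=-\sigma_t.
\end{align}
Define $F_t\in\F_3[u^{\pm1}]$ by $F_0=0$, $F_1=1$, and $F_{t+1}=\tau F_t-F_{t-1}$. Each $F_t$ is symmetric, and its exponents have absolute value less than $t$.

\begin{lem}[commutator formula]\label{lem:kappa}
Let $v=(a,b)\ne0$ have exponents in an interval of $R\le L$ consecutive integers. Put $c=b-(1+w)a$ and $\kappa=c\bar c-\Delta a\bar a$. Then $\kappa$ is nonzero and symmetric, its exponents lie in $[-R,R]$, and
\begin{align}\label{eqn:sigma}
\sigma_t=\sum_{m\in\Z}[u^{mL}]\,\kappa F_t,\qquad t\ge0.
\end{align}
\end{lem}
\begin{proof}
By Cayley--Hamilton, $A^t=F_tA-F_{t-1}$ for $t\ge1$. Hence $\sigma_t$ is obtained by applying $\sum_m[u^{mL}]$ to
\[
F_t\big(b\bar b+(1+w)a\bar a+a\bar b+w\bar ab\big)-F_{t-1}\big(a\bar b-\bar ab\big).
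\]
This functional is invariant under $f\mapsto\bar f$, so we may replace each bracket $f$ by $(f+\bar f)/2$. The second bracket becomes $0$. Since $1/2=-1$ in $\F_3$, the first becomes
\[
b\bar b+(1+w)(a\bar a-a\bar b-\bar ab)=\kappa.
\]
This proves \eqref{eqn:sigma} and the bound on the exponents.

The pair $(a,c)$ is nonzero. If one of $a,c$ vanishes, then clearly $\kappa\ne0$. Otherwise, note that $1+u^2$ is irreducible over $\F_3$ and is preserved by $f\mapsto\bar f$ up to a unit. It thus divides $c\bar c$ to an even order and, by \eqref{eqn:Delta}, divides $\Delta a\bar a$ to an odd order. So again $\kappa\neq0$.
\end{proof}

\subsection{Outline for Theorems~\ref{thm:eth} and \ref{thm:time}}

The trigonometric polynomial that majorizes the spectral window will be $\delta+\E\cos(2\pi\theta\mathbf t)$, for a random time $\mathbf t$ of the following kind.

\begin{defn}\label{def:test}
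A \emph{$(\delta,T)$-test time} for $v$ is a random integer $\mathbf t\in[0,T]$ such that
\begin{align*}
\P[\sigma_{\mathbf t}=0]\le\delta,\qquad\text{and}\qquad \E\cos(2\pi\theta\mathbf t)\ge-\delta\quad\text{for all }\theta\in\R.
\end{align*}
\end{defn}
This is a finite version of the criterion of Kamae and Mend\`es France \cite{KMF} for $\{t:\sigma_t\ne0\}$ to be a van der Corput set; see also \cite[Ch.~2]{Montgomery}.

\begin{prop}[test times to spectral windows]\label{prop:window}
Suppose $v$ has a $(\delta,T)$-test time, with $T\ge1$ an integer. Then for every density matrix $\rho$, and all arcs $I,J$ of length at most $1/T$,
\begin{align}
\frac1T\sum_{t=0}^{T-1}|\tr(\rho W_t)|^2&\le7\delta^{1/2},\label{eqn:w-time}\\
\|P_IW(v)P_J\|&\le11\delta^{1/4}.\label{eqn:w-window}
\end{align}
\end{prop}

Let $\mathcal L_N=\{L:3^{N-1}\le L<3^N,\ 3\nmid L\}$. Most of the work goes into the next statement.

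\begin{thm}[existence of test times]\label{thm:test}
Let $N$ be sufficiently large, and put $\delta_N=\exp(-N^{1/9}/50)$. For all but a fraction $\mathcal O(3^{-N^{4/9}})$ of the lengths $L\in\mathcal L_N$, every $v\ne0$ supported on at most $N$ consecutive sites has a $(\delta_N,T_L)$-test time.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm:eth} and \ref{thm:time}]
Let $\mathcal G$ consist of the non-exceptional lengths in Theorem~\ref{thm:test}, for all sufficiently large $N$. Summing over $N$ gives \eqref{eqn:density}. Let $L\in\mathcal G\cap\mathcal L_N$, and let $O$ act on a block of $R\le(\log L)^{1/10}$ sites. Expand
\[
O-\langle O\rangle=\sum_{v\ne0}o_vW(v)
\]
over the fewer than $9^R$ nonzero labels supported in the block. Since $\sum|o_v|^2\le\|O\|^2$, we have $\sum|o_v|\le3^R\|O\|$.

A $(\delta_N,T_L)$-test time is also a $(\delta_N,T)$-test time for $T\ge T_L$. By Proposition~\ref{prop:window} and the triangle inequality, the left side of \eqref{eqn:eth} and the square root of the left side of \eqref{eqn:time} are both at most $11\cdot3^R\delta_N^{1/4}\|O\|$. This is at most $\varepsilon_L\|O\|$ for large $N$.
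\end{proof}

\section{Spectral windows, Proof of Proposition~\ref{prop:window}}\label{sec:window}

The first step is a version for cube roots of unity of the semidefinite (Lov\'asz theta) bound for anticommuting observables \cite{HO,GHG}.

\subsection{Time averages}
By convexity it is enough to prove \eqref{eqn:w-time} for $\rho=|\psi\rangle\langle\psi|$. For $0\le t<T$, multiply $W_t$ by a phase to obtain $V_t$ with $\alpha_t:=\langle\psi|V_t|\psi\rangle\ge0$. Consider the $T\times T$ matrices
\[
\Gamma_{tt'}=\langle\psi|V_t^\dagger V_{t'}|\psi\rangle,\qquad \Gamma'_{tt'}=\langle\psi|V_{t'}V_t^\dagger|\psi\rangle.
\]
The first is the Gram matrix of the vectors $V_t\psi$, and the second is the transposed Gram matrix of the vectors $V_t^\dagger\psi$. Both families have components $\alpha_t$ along $\psi$. Hence $\Gamma\succeq\alpha\alpha^{\mathsf T}$ and $\Gamma'\succeq\alpha\alpha^{\mathsf T}$. Define
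\[
\Phi_{tt'}=\tfrac13\big((\Gamma_{tt'})^2+\Gamma_{tt'}\Gamma'_{tt'}+(\Gamma'_{tt'})^2\big),\qquad \beta_t=\alpha_t^2.
\]
We have $|\Phi_{tt'}|\le1$, and the Schur product theorem gives $\Phi\succeq\beta\beta^{\mathsf T}$. By \eqref{eqn:comm}, $\Gamma'_{tt'}=\omega^{\sigma_{t'-t}}\Gamma_{tt'}$. Since $1+\omega+\omega^2=0$,
\begin{align}\label{eqn:vanish}
\Phi_{tt'}=0\quad\text{whenever }\sigma_{t'-t}\ne0.
\end{align}

Let $p(\theta)=\delta+\E\cos(2\pi\theta\mathbf t)$. This polynomial is nonnegative, and it is at least $1/2$ on the window $|\theta|\le1/(6T)$. The real symmetric Toeplitz matrix $(\hat p(t'-t))_{t,t'}$ is positive semidefinite. Using \eqref{eqn:vanish} and $\P[\sigma_{\mathbf t}=0]\le\delta$ for the first inequality, we get
\begin{align*}
2\delta T\ge\sum_{t,t'}\hat p(t'-t)\Phi_{tt'}\ge\sum_{t,t'}\hat p(t'-t)\beta_t\beta_{t'}=\int_{\R/\Z}p(\theta)\Big|\sum_t\beta_te(t\theta)\Big|^2d\theta.
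\end{align*}
On the window, $\Re\sum_t\beta_te(t\theta)\ge\frac12\sum_t\beta_t$. The integral is thus at least $(\sum_t\beta_t)^2/(24T)$. It follows that $T^{-1}\sum_t\beta_t\le\sqrt{48\delta}$, which proves \eqref{eqn:w-time}.

\subsection{Compression to windows}
Let $\theta_I,\theta_J$ be the midpoints of $I,J$, and put
\[
\overline W=\frac1T\sum_{t=0}^{T-1}e^{it(\theta_I-\theta_J)}W_t,\qquad B=P_IW(v)P_J.
\]
By \eqref{eqn:w-time} and Cauchy--Schwarz, the numerical radius of $\overline W$ is at most $\sqrt7\,\delta^{1/4}$. Hence $\|\overline W\|\le2\sqrt7\,\delta^{1/4}$. Also,
\[
P_I\overline WP_J=\frac1T\sum_{t=0}^{T-1}\big(e^{it\theta_I}U^{-t}P_I\big)\,B\,\big(e^{-it\theta_J}U^tP_J\big).
\]
The two outer factors are contractions, and they differ from $P_I$ and $P_J$ by at most $t/(2T)$ in norm. So $\|P_I\overline WP_J-B\|\le\|B\|/2$. Therefore $\|B\|\le2\|\overline W\|\le11\delta^{1/4}$. \qed

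\section{Time evolution of local operators}\label{sec:evolution}

We now begin the proof of Theorem~\ref{thm:test}. Let $L\in\mathcal L_N$ with $N$ large, and let $\kappa$ be given by Lemma~\ref{lem:kappa} with $R=N$. Note that $\kappa(1)=b(1)^2$, and that $b(1)$ is the charge of $W(v)$ under the symmetry $\prod_jX_j$. We call $v$ \emph{charged} if $\kappa(1)\ne0$, and \emph{neutral} otherwise.

\subsection{The Sierpi\'nski carpet}
Let $G_t=(1-u)F_t$. If $\lambda+\lambda^{-1}=\tau$ in an extension field, then $F_t=(\lambda^t-\lambda^{-t})/(\lambda-\lambda^{-1})$ and $(\lambda-\lambda^{-1})^2=\Delta$. Cubing in characteristic $3$ and using \eqref{eqn:Delta} gives
\begin{align}\label{eqn:frob}
F_{3t}(u)=\Delta(u)F_t(u^3),\qquad G_{3t}(u)=(1+u^{-2})G_t(u^3).
\end{align}
The coefficients of $G_t$ turn out to be Delannoy numbers modulo $3$, up to sign. Their self-similarity is well known \cite{Razpet}, and we include the short proof.

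\begin{lem}[support of $G_t$]\label{lem:carpet}
For $t\ge0$ and $x\in\Z$, we have $[u^x]G_t\ne0$ if and only if $t+x-1$ and $t-x$ are nonnegative and there is no position at which both have ternary digit $1$.
\end{lem}
\begin{proof}
Let $Q=1-y_1-y_2-y_1y_2$. Let $D(n_1,n_2)$ be the coefficient of $y_1^{n_1}y_2^{n_2}$ in $1/Q\in\F_3[[y_1,y_2]]$, understood as zero if an index is negative. We claim that
\begin{align}\label{eqn:delannoy}
[u^x]G_t=(-1)^xD(t+x-1,t-x).
\end{align}
This holds for $t=0,1$. In characteristic $3$,
\[
(1+y_1^2y_2^2-y_1y_2-y_1^2-y_2^2)/Q=1+y_1+y_2-y_1y_2.
\]
Comparing coefficients in total degree at least $3$ shows, for $n_1+n_2\ge1$, that
\[
D(n_1+1,n_2+1)+D(n_1-1,n_2-1)=D(n_1,n_2)+D(n_1-1,n_2+1)+D(n_1+1,n_2-1).
\]
Under \eqref{eqn:delannoy} this is the recursion $G_{t+1}+G_{t-1}=(1-u-u^{-1})G_t$, so the claim follows by induction.

Finally, $Q^3=Q(y_1^3,y_2^3)$ gives $1/Q=\prod_{j\ge0}Q(y_1^{3^j},y_2^{3^j})^2$, and
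\[
Q^2=1+y_1+y_2+y_1^2+y_2^2-y_1^2y_2-y_1y_2^2+y_1^2y_2^2.
\]
Every pair of digits occurs here with nonzero coefficient, except $(1,1)$.
\end{proof}

\subsection{Charged operators}\label{subsec:charged}
For charged $v$ we construct a test time for every $L\in\mathcal L_N$. Write $\kappa=\kappa(1)+(1-u)h$, where $h$ has exponents in $[-N,N]$, and put $f_t=[u^0]F_t$. Let
\[
\mathcal J=\{j:6(N+2)\le9^j\le L/2\},\qquad I_j=\big[\tfrac76\cdot9^j,\ \tfrac32\cdot9^j\big].
\]
Suppose $j\in\mathcal J$ and $t\in I_j$. For $|x|\le N$, both $t+x-1$ and $t-x$ lie in $[9^j,2\cdot9^j)$. Thus $[u^x]G_t=0$ by Lemma~\ref{lem:carpet}. Since $t+N\le L$, only $m=0$ contributes to \eqref{eqn:sigma}, and so $\sigma_t=\kappa(1)f_t$. Moreover, $\tau-2=-u^{-1}(1-u)^2$ gives
\[
f_{t+1}-2f_t+f_{t-1}=-[u^1](1-u)G_t=0.
\]
So $f_t\in\F_3$ is an affine function of $t$ on $I_j$, and hence is constant on the multiples of $3$ in $I_j$.

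By \eqref{eqn:frob}, $f_{3t}=-f_t$ for all $t\ge0$. Also $f_4=[u^0](\tau^3-2\tau)=-1$. Therefore $f_t\ne0$ at $t=\frac43\cdot9^j$, and it follows that $\sigma_t\neq0$ for every multiple $t$ of $3$ in $I_j$.

Let $S,S'$ be independent uniformly random subset sums of $\{\frac43\cdot9^j:j\in\mathcal J\}$, and set $\mathbf t=|S-S'|$. Then $\E\cos(2\pi\theta\mathbf t)=|\E e(\theta S)|^2\ge0$. If the two subsets differ, and $j$ is the largest index where they do, then $\mathbf t$ is a multiple of $3$ in $\frac43\cdot 9^j\cdot[\frac78,\frac98]=I_j$. Hence
\[
\P[\sigma_{\mathbf t}=0]=2^{-\#\mathcal J}\le L^{-1/4}\le\delta_N,
\]
and $\mathbf t$ is a $(\delta_N,L)$-test time.

\subsection{Reduction for neutral operators}
For neutral operators we must in general wait until the evolution has wrapped around the ring many times. The next lemma finds an exact copy of the carpet inside the evolution of any such operator. Let $q$ be the power of $3$ with $36N\le q<108N$.

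\begin{lem}[copy of the carpet]\label{lem:entry}
Let $v$ be neutral. There are a positive integer $g\le2N$, an integer $x_0\in(-q,0)$ with $3\nmid x_0$, a constant $c_0\in\F_3\setminus\{0\}$, and $h\in\F_3[u^{\pm1}]$ with exponents in $[-N,N]$, such that for all $t\ge0$:
\begin{enumerate}[(i)]
\item $hG_t$ is symmetric, and $\sigma_{gt}=\sum_{m\in\Z}[u^{mL}]\,hG_t$;
\item $[u^{x_0+qx}]\,hG_{qt}=c_0\,[u^x]G_t$ for all $x\in\Z$.
\end{enumerate}
\end{lem}
\begin{proof}
The choice $g=1$, $h=\kappa/(1-u)$ satisfies (i). Suppose that $(1+u^{-2})h=h'(u^3)$ for some $h'$. Then $hG_{3t}=(h'G_t)(u^3)$ by \eqref{eqn:frob}. As $3\nmid L$, the pair $(3g,h')$ also satisfies (i), and the exponents of $h'$ remain in $[-N,N]$.

Let $\mu(h)$ be the order to which $1+u^2$ divides $h$. Since $h'(u^3)=h'(u)^3$, we have $2\mu(h)-1=3(2\mu(h')-1)$. Initially $2\mu(h)-1$ is a nonzero integer of absolute value at most $2N$. Repeating the step therefore ends with $g\le2N$ and $(1+u^{-2})h\notin\F_3[u^{\pm3}]$.

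Put $q_1=q/9$ and $h_1=h\prod_{1\le3^j<q_1}(1+u^{-2\cdot3^j})$. The factors with $j\ge1$ lie in $\F_3[u^{\pm3}]$, so $h_1\notin\F_3[u^{\pm3}]$. Choose an exponent $x_1$ with $3\nmid x_1$ and $c_0:=[u^{x_1}]h_1\ne0$, and put $x_0=x_1-2q_1$. By \eqref{eqn:frob},
\[
hG_{qt}=h_1\cdot(1+u^{-2q_1}+u^{-6q_1}+u^{-8q_1})\cdot G_t(u^q).
\]
The exponents of $h_1$ lie in $[-\frac54q_1,\frac14q_1]$. The translate of this interval by $-2q_1$ is disjoint modulo $9q_1$ from its translates by $0$, $-6q_1$ and $-8q_1$. So $c_0u^{x_0}$ is the only term in the product of the first two factors whose exponent is congruent to $x_0$ modulo $q$. This proves (ii).
\end{proof}

\section{Times beyond the Ehrenfest time, Proof of Theorem~\ref{thm:test}}\label{sec:neutral}

It remains to treat neutral $v$. We choose a random winding number $m$, and then a random time at which the carpet meets the position $mL$. In Section~\ref{subsec:isolated} we show that the other windings usually do not cancel this contribution. In Sections~\ref{subsec:dioph}--\ref{subsec:positive} we bound the Fourier transform of the random time from below.

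\begin{defn}\label{def:param}
Let $H$ be the product of the primes below $100$ other than $3$. Define
\begin{align*}
s=\lceil N^{1/9}\rceil,\quad k=s^2,\quad K=27^k,\quad Y=3^{k^2},\quad \ell=N+25k^2,\quad M=Y^{30}.
\end{align*}
\end{defn}
We will use that $k^4=o(N)$, and that $q$, $\ell$, $H$ and $K$ are all $Y^{o(1)}$. For $L\in\mathcal L_N$,
\begin{align}\label{eqn:HL}
Y^{-25}\le HL3^{-\ell}\le Y^{-24}.
\end{align}

\subsection{The random time}
Fix an integer $x_0\in(-q,0)$ with $3\nmid x_0$. Let $m_0\in[1,qH]$ solve
\[
m_0L\equiv x_0\pmod q,\qquad m_0\equiv1\pmod H.
\]
Choose $r\in\{0,\ldots,M-1\}$ with probability $\frac{2(M-r)}{M(M+1)}$, and set
\begin{align}\label{eqn:mx}
m=m_0+qHr,\qquad x=\frac{mL-x_0}{q}=x_*+HLr,
\end{align}
where $1\le x_*\le HL+1$. The integer $m$ has no prime factor below $100$. Positivity of the Fej\'er kernel and summation by parts give
\begin{align}\label{eqn:fejer}
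\Re\E e(\xi r)\ge0,\qquad |\E e(\xi r)|\le\frac1{M\|\xi\|},\qquad \xi\in\R.
\end{align}

Let $d_j=d_j(x)\in\{0,1,2\}$ be the ternary digits of $2x-1=\sum_{j\ge0}d_j3^j$. Let $\epsilon_0,\ldots,\epsilon_{\ell-1}$ be uniform in $\{0,1\}$, independent of each other and of $r$. Define
\begin{align}\label{eqn:nt}
n=\sum_{j=0}^{\ell-1}\epsilon_j(2-d_j)3^j,\qquad y=x+n,\qquad t=qy=mL-x_0+qn.
\end{align}
The pair $(y+x-1,\,y-x)=(2x-1+n,\,n)$ has $j$th digits $(2,2-d_j)$ if $j<\ell$ and $\epsilon_j=1$, and $(d_j,0)$ otherwise. Neither of these is $(1,1)$. By Lemma~\ref{lem:carpet}, we always have
\begin{align}\label{eqn:hit}
[u^x]G_y\ne0.
\end{align}

\subsection{The other windings}\label{subsec:isolated}
Call the outcome $(r,\epsilon)$ \emph{isolated} if
\[
[u^{m'L+z}]G_t=0\qquad\text{for all integers }m'\ge0,\ m'\ne m,\text{ and }|z|\le N.
\]

\begin{lem}[isolation]\label{lem:isolated}
For all but a fraction $\mathcal O(Y^{-1})$ of $L\in\mathcal L_N$, and for every allowed $x_0$, the outcome is isolated with probability at least $1-Y^{-1}$.
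\end{lem}
\begin{proof}
Fix $x_0$, and take $L$ uniform in $\mathcal L_N$, independent of $(r,\epsilon)$. We show that the outcome fails to be isolated with probability $\mathcal O(Y^{-4})$. The lemma then follows from Markov's inequality and a union bound over the fewer than $q$ values of $x_0$.

The event $r<Y^{26}$ has probability $\mathcal O(Y^{-4})$. Condition on a value $r\ge Y^{26}$ and on $L\bmod q$, so that $m$ is fixed. Since $n<3^\ell\le3LY^{25}$ and $m\ge qHY^{26}$, we have $t+N<2mL$. So only $0\le m'<2m$ can contribute. Fix such an $m'\ne m$, and put $m_\pm=m\pm m'$.

We first check that
\begin{align}\label{eqn:line}
\operatorname{Leb}\big\{\xi\in\R/\Z:\ m_+\xi,\ m_-\xi\in[0.45,0.55]\bmod1\big\}\ge\tfrac1{200}.
\end{align}
This is clear if $m'=0$. Otherwise $\gcd(m,m')$ is a proper divisor of $m$, so it is at most $m/100$. Hence $\gcd(m_+,m_-)\le m/50$. Dividing $m_\pm$ by their gcd does not change the measure, so for \eqref{eqn:line} we may assume they are coprime with $m_+\ge50$. For each value of $m_+\xi$, the corresponding values of $m_-\xi$ are then $m_+$ equally spaced points. At least a fraction $1/20$ of them lie in $[0.45,0.55]$, and \eqref{eqn:line} follows.

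Let $b=31k^2$, so that $|m_\pm|\le3m\le3^b/20$. For $j=2b,3b,\ldots$ with $j\le N-1$, let $\mathcal E_j$ be the event that
\begin{itemize}
\item both $m_+L/3^j$ and $m_-L/3^j$ lie in $[0.4,0.6]$ modulo $1$, and
\item $\epsilon_{j'}=0$ for the three indices with $j-3\le j'+\log_3q\le j-1$.
\end{itemize}
Given $L\bmod3^{j-b}$, the point $L/3^j\bmod1$ is uniform on a translate of the grid $3^{-b}\Z/\Z$. Moving $\xi$ by at most $3^{-b}$ moves $m_\pm\xi$ by at most $1/20$. So by \eqref{eqn:line}, the first condition has conditional probability at least $1/200$. The earlier events depend only on $L\bmod 3^{j-b}$ and on other variables $\epsilon_{j'}$. Given all of them, $\mathcal E_j$ thus has probability at least $1/1600$. Hence the probability that no $\mathcal E_j$ occurs is at most $\exp(-cN/k^2)$, with $c>0$ absolute.

Suppose $\mathcal E_j$ occurs, and let $|z|\le N$. The two integers in Lemma~\ref{lem:carpet} for the coefficient $[u^{m'L+z}]G_t$ differ from $m_\pm L+qn$ by at most $2q\le3^j/100$. The fractional part of $qn/3^j$ is less than $1/27$. After division by $3^j$, both integers therefore have fractional part in $[0.39,0.65]\subset[\frac13,\frac23)$. If both are nonnegative, they have digit $1$ at position $j-1$. In either case the coefficient vanishes.

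Finally, there are at most $Y^{31}$ values of $m'$, and $Y^{31}\exp(-cN/k^2)\le Y^{-4}$ because $k^4=o(N)$.
\end{proof}

\subsection{A Diophantine condition on the length}\label{subsec:dioph}
Let $\Xi\subset3^{-\ell}\Z/\Z$ be the set of sums of at most $2k$ terms $a3^{-j}$, with $a\in\Z$, $|a|\le2K$ and $1\le j\le\ell$. Then $\#\Xi\le(\ell(4K+1))^{2k}\le Y^7$.

\begin{lem}[non-resonance]\label{lem:dioph}
For all but a fraction $\mathcal O(Y^{-1})$ of $L\in\mathcal L_N$,
\begin{align}\label{eqn:dioph}
\|HL\eta\|\ge HL3^{-\ell}\qquad\text{for all }\eta\in\Xi\setminus\{0\}.
\end{align}
\end{lem}
\begin{proof}
Fix $\eta\in\Xi\setminus\{0\}$, and call $L$ bad if the inequality fails for this $\eta$. It suffices to show that the bad $L$ form a fraction $\mathcal O(Y^{-8})$. Put $\gamma=Y^{-24}$ and $N'=N-9k^2$. By \eqref{eqn:HL}, a bad $L$ satisfies $\|HL\eta\|\le\gamma$.

Suppose first that $3\gamma<\|3^j\eta\|\le9\gamma$ for some $1\le j\le N'$. For integers $1\le p<Y^8$, we then have $\|Hp3^j\eta\|=Hp\|3^j\eta\|>2\gamma$. So a progression of length $Y^8$ and step $3^j$ contains at most one bad $L$. Since $j\ge1$ and $3^jY^8$ divides $3^{N-1}$, the set $\mathcal L_N$ is a disjoint union of such progressions, and we are done.

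Now suppose there is no such $j$. Among the $2k+1$ intervals $(j_1,j_1+25k^2]$ with $j_1=1+25k^2p$, $0\le p\le2k$, one contains none of the positions used to represent $\eta$. For this one, $j_1\le1+50k^3\le N'$, and
\[
\|3^{j_1}\eta\|\le4kKY^{-25}\le\gamma.
\]
The sequence $\|3^j\eta\|$ at most triples at each step and avoids $(3\gamma,9\gamma]$. It therefore stays at most $3\gamma$ for $j_1\le j\le N'$, and so it triples exactly throughout that range. Thus
\[
\eta=\eta_0+\eta_1,\qquad \eta_0\in3^{-j_1}\Z/\Z,\qquad |\eta_1|\le3\gamma3^{-N'}=3Y^{-15}3^{-N}.
\]
If $\eta_0=0$, then $\|HL\eta\|=HL\|\eta\|\ge HL3^{-\ell}$, and no $L$ is bad. Otherwise $\eta_0$ has exact denominator $3^{j_2}$ with $1\le j_2\le N-1$. For $L$ uniform in $\mathcal L_N$, the point $HL\eta_0$ is uniform among the reduced fractions with that denominator. A bad $L$ has $\|HL\eta_0\|\le4HY^{-15}$, which occurs with probability $\mathcal O(Y^{-15})$.
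\end{proof}

\subsection{Equidistribution of digits}\label{subsec:digits}
For $j<\ell$, the digit $d_j(x)$ is a function of $x\bmod3^\ell$. Write $\operatorname{Av}$ for the uniform average over $\Z/3^\ell\Z$. Under this average, $d_0,\ldots,d_{\ell-1}$ are independent and uniform. We show that any $k$ of them behave in the same way for the random $x$ in \eqref{eqn:mx}.

As in \cite{Shou}, we use Selberg polynomials \cite{Vaaler}, \cite[Ch.~1]{Montgomery}. For every interval $I\subset\R/\Z$, there are real trigonometric polynomials $S_I^\pm$ of degree at most $K$ with
\begin{align}\label{eqn:selberg}
S_I^-\le\mathbf 1_I\le S_I^+,\qquad \int_{\R/\Z}(S_I^+-S_I^-)=\frac2{K+1}.
\end{align}

\begin{lem}[digit equidistribution]\label{lem:digits}
Assume \eqref{eqn:dioph}. Let $J\subset\{0,\ldots,\ell-1\}$ with $\#J\le k$, and let $\Psi(x)=\prod_{j\in J}\phi_j(d_j(x))$ with $|\phi_j|\le1$. Let $\theta_0$ be a sum of at most $k$ terms $\pm3^{-j}$ with $1\le j\le\ell$, and let $|\theta_1|\le3^{-\ell}/2$. Then
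\begin{align}\label{eqn:digits}
\E\big[e((\theta_0+\theta_1)x)\Psi(x)\big]=\operatorname{Av}\big[e(\theta_0\,\cdot)\Psi\big]\;\E e(\theta_1x)+\mathcal O(2^{-k}).
\end{align}
\end{lem}
\begin{proof}
For $\eta\in\Xi\setminus\{0\}$, \eqref{eqn:dioph} and \eqref{eqn:HL} give $\|HL(\eta+\theta_1)\|\ge Y^{-25}/2$. By \eqref{eqn:fejer}, $|\E e((\eta+\theta_1)x)|\le2Y^{-5}$. So if $f(x)=\sum_{\eta\in\Xi}\hat f(\eta)e(\eta x)$, then
\begin{align}\label{eqn:poly}
\big|\E[e(\theta_1x)f(x)]-\operatorname{Av}[f]\,\E e(\theta_1x)\big|\le2Y^{-5}\|\hat f\|_1.
\end{align}

We next approximate each factor of $\Psi$ by a function $f_j$, with an error bound $E_j$. If $3^{j+1}\le K$, take $f_j(x)=\phi_j(d_j(x))$ and $E_j=0$. Otherwise put $\xi=(2x-1)/3^{j+1}$ and $I_d=[d/3,(d+1)/3)$. Then $d_j(x)=d$ exactly when $\xi\in I_d$ modulo $1$, and we take
\[
f_j(x)=\sum_{d=0}^2\phi_j(d)S_{I_d}^+(\xi),\qquad E_j(x)=\sum_{d=0}^2\big(S^+_{I_d}-S^-_{I_d}\big)(\xi).
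\]
In both cases $|\phi_j(d_j)-f_j|\le E_j$, and all frequencies have the form $a3^{-j-1}$ with $|a|\le2K$.

In the second case $K<3^{j+1}$, so \eqref{eqn:selberg} gives $\operatorname{Av}E_j=6/(K+1)$. As $E_j\ge0$, each of its at most $2K+1$ coefficients is bounded by this mean. Hence in both cases $\|\hat E_j\|_1\le12$, $|f_j|\le13$, and $\|\hat f_j\|_1\le39K$.

Let $f=\prod_{j\in J}f_j$. Then
\[
\|\hat f\|_1\le(39K)^k\le Y^4,\qquad |\Psi-f|\le13^k\sum_{j\in J}E_j.
\]
By \eqref{eqn:poly} with $\theta_1=0$, $\E E_j(x)\le7/K$. Replacing $\Psi$ by $f$ on either side of \eqref{eqn:digits} therefore costs $\mathcal O(k13^k/27^k)=\mathcal O(2^{-k})$. The function $e(\theta_0x)f(x)$ has its frequencies in $\Xi$. Applying \eqref{eqn:poly} to it gives a further error of at most $2Y^{-1}$.
\end{proof}

\subsection{Positivity}\label{subsec:positive}

\begin{lem}[Fourier lower bound]\label{lem:positive}
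If \eqref{eqn:dioph} holds, then $\Re\E e(\theta y)\ge-\delta_N$ for every $\theta\in\R$.
\end{lem}
\begin{proof}
Since $0.96^s=o(\delta_N)$, it suffices to prove a lower bound $-\mathcal O(0.96^s)$. Averaging first over $\epsilon$ in \eqref{eqn:nt} gives
\[
\E e(\theta y)=\E\big[e(\theta x)B_\theta(x)\big],\qquad B_\theta(x)=\prod_{j=0}^{\ell-1}\phi_j(d_j(x)),\qquad \phi_j(d)=\frac{1+e((2-d)3^j\theta)}2.
\]
Modulo $1$, write $\theta=\theta_0+\theta_1$ in balanced ternary, with
\[
\theta_0=\sum_{j=1}^\ell c_j3^{-j},\qquad c_j\in\{0,\pm1\},\qquad |\theta_1|\le3^{-\ell}/2.
\]

\emph{Case 1: at least $s$ of the $c_j$ are nonzero.}
If $c_{j+1}\ne0$, then $\|3^j\theta\|\ge1/6$, so $|\phi_j(1)|\le\sqrt3/2$. The mean of $|\phi_j|$ over $\{0,1,2\}$ is then less than $0.96$. Choose a set $J$ of $s$ such indices $j$. Lemma~\ref{lem:digits}, applied with both frequencies equal to zero, gives
\[
|\E e(\theta y)|\le\E\prod_{j\in J}|\phi_j(d_j(x))|\le0.96^s+\mathcal O(2^{-k}).
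\]

\emph{Case 2: fewer than $s$ of the $c_j$ are nonzero.}
Let $C=\{j:c_j\ne0\}\cup\{\ell\}$, so that $\#C\le s$. For $0\le j<\ell$, let $j^+$ be the least element of $C$ larger than $j$. Then $\|3^j\theta\|\le\frac32\cdot3^{j-j^+}$. The set $J=\{j:j^+-j\le s\}$ has at most $s^2=k$ elements. Since $|\phi_j-1|\le2\pi\|3^j\theta\|$, dropping the factors with $j\notin J$ changes $B_\theta$ by $\mathcal O(s3^{-s})$, uniformly in $x$. Applying Lemma~\ref{lem:digits} and then restoring these factors, we get
\begin{align}\label{eqn:mainterm}
\E e(\theta y)=\operatorname{Av}\big[e(\theta_0\,\cdot)B_\theta\big]\;\E e(\theta_1x)+\mathcal O(2^{-s}).
\end{align}

If $|\theta_1|\ge3^{-\ell}/Y$, then $|\E e(\theta_1x)|\le Y^{-4}$ by \eqref{eqn:HL} and \eqref{eqn:fejer}, and we are done. Otherwise $B_\theta=B_{\theta_0}+\mathcal O(Y^{-1})$, since $B_\theta$ is an average of $e(\theta n)$ with $0\le n<3^\ell$.

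Now $\operatorname{Av}[e(\theta_0\,\cdot)B_{\theta_0}]$ is the expectation of $e(\theta_0y)$ when $x$ is taken uniform modulo $3^\ell$. We have
\[
2y-1\equiv\sum_{j=0}^{\ell-1}\big(d_j+2\epsilon_j(2-d_j)\big)3^j\pmod{3^\ell}.
\]
For fixed $\epsilon$, the $j$th bracket is either $d_j$ or $4-d_j$. The brackets are thus independent, and each is uniform on a complete residue system modulo $3$. It follows that $y$ is uniform modulo $3^\ell$, so the average vanishes unless $\theta_0=0$.

When $\theta_0=0$, the main term in \eqref{eqn:mainterm} is
\[
e(\theta_1x_*)\,\E e(HL\theta_1r)+\mathcal O(Y^{-1}).
\]
Here $|\theta_1x_*|\le Y^{-24}$, so the real part is at least $-\mathcal O(Y^{-1})$ by \eqref{eqn:fejer}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:test}}
Discard the lengths that are exceptional in Lemma~\ref{lem:isolated} or Lemma~\ref{lem:dioph}. They form a fraction $\mathcal O(Y^{-1})=\mathcal O(3^{-N^{4/9}})$ of $\mathcal L_N$, and they do not depend on $v$. Charged $v$ were treated in Section~\ref{subsec:charged}.

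For neutral $v$, take $g,x_0,c_0,h$ from Lemma~\ref{lem:entry}. Construct $t=qy$ by \eqref{eqn:nt}, and set $\mathbf t=gt$. Then
\[
0\le\mathbf t\le LY^{31}=L\exp\big(\mathcal O(N^{4/9})\big)\le T_L.
\]
For an isolated outcome, $[u^{m'L}]hG_t=0$ for all $m'\ge0$ other than $m$. Using the symmetry of $hG_t$, then Lemma~\ref{lem:entry}(ii) with $mL=x_0+qx$, and finally \eqref{eqn:hit}, we find
\[
\sigma_{\mathbf t}=2\,[u^{mL}]\,hG_{qy}=2c_0\,[u^x]G_y\ne0.
\]
Hence $\P[\sigma_{\mathbf t}=0]\le Y^{-1}\le\delta_N$. Lemma~\ref{lem:positive}, applied at the frequency $gq\theta$, gives $\E\cos(2\pi\theta\mathbf t)\ge-\delta_N$ for all $\theta$. So $\mathbf t$ is a $(\delta_N,T_L)$-test time. \qed

\section{Non-thermal states, Proof of Theorem~\ref{thm:sharp}}\label{sec:scars}

The construction uses isotropic subspaces, as do Kelmer's scars for cat maps \cite{Kelmer}. If the form $[\cdot,\cdot]$ vanishes on a subspace $\Lambda\subset\F_3^{2L}$, then by \eqref{eqn:ccr} the operator
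\[
\rho_\Lambda=3^{-L}\sum_{v'\in\Lambda}W(v')
\]
is a positive multiple of a projection. It is a density matrix, and $\tr(\rho_\Lambda W(v'))=\mathbf 1_\Lambda(v')$.

The operator $W=Z_0Z_1Z_2$ has label $v=(0,1+u+u^2)$, for which $\kappa=(1+w)^2$. By \eqref{eqn:Delta} and \eqref{eqn:frob},
\begin{align}\label{eqn:scar}
\kappa F_{3t}=w(1+w)^3F_t(u^3)=(u+u^{-1})(1+u^3+u^{-3})F_t(u^3).
\end{align}
No exponent of this polynomial is divisible by $3$.

\subsection{Part (i)}
If $3\mid L$, then \eqref{eqn:sigma} and \eqref{eqn:scar} give $\sigma_{3t}=0$ for all $t$. So $\Lambda=\operatorname{span}\{A^{3t}v:t\in\Z\}$ is isotropic and $A^3$-invariant. By \eqref{eqn:egorov}, $\rho_\Lambda$ commutes with $U^3$. Then
\[
\rho=\frac13\sum_{j=0}^2U^j\rho_\Lambda U^{-j}
\]
commutes with $U$, and $\tr(\rho W)=\frac13\sum_{j=0}^2\mathbf 1_\Lambda(A^jv)\ge\frac13$. Since $\rho$ is a mixture of eigenstates of $U$, one of them satisfies $\Re\langle\varphi|W|\varphi\rangle\ge1/3$.

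\subsection{Part (ii)}
For $0\le t\le L-2$, only $m=0$ contributes to \eqref{eqn:sigma}. By \eqref{eqn:scar}, the span $\Lambda$ of the $A^tv$, with $3\mid t$ in this range, is isotropic. The state $\rho_\Lambda$ proves the first claim. It also satisfies $\tr(\rho_\Lambda W_t)\ge0$ for all $t\in\Z$.

Fix a Schwartz function $f\ge0$ that is positive on $[0,1]$, and for which $\int f(z)e^{-i\xi z}\,dz$ vanishes when $|\xi|\ge1$. Put
\[
\overline W=\frac1L\sum_{t\in\Z}f(t/L)W_t.
\]
Then $\|\overline W\|\ge\tr(\rho_\Lambda\overline W)\ge c_1$, with $c_1>0$ depending only on $f$. Divide the circle into consecutive half-open arcs $I_a$, $a\in\Z/L\Z$, of length $2\pi/L$. By Poisson summation, $P_{I_a}\overline WP_{I_b}=0$ unless $a-b\in\{0,\pm1\}$. Hence
\[
c_1\le3\max_{a,b}\|P_{I_a}\overline WP_{I_b}\|\le\frac3L\sum_{t\in\Z}f(t/L)\cdot\max_{a,b}\|P_{I_a}WP_{I_b}\|.
\]
The factor $L^{-1}\sum_tf(t/L)$ is bounded independently of $L$, which proves the second claim. \qed

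\end{document}
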